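# Exact soliton production in the Non-Linear Schroedinger equation under slow interaction changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the adiabatic passage from repulsive to attractive interactions for the Non-Linear Schroedinger equation on a ring. For a generic initial field and any smooth monotonic ramp, the soliton masses are an explicit function of the initial action variables: the $m$ heaviest solitons carry the largest total action contained in $m$ disjoint pairs of neighbouring modes. For each soliton the error is exponentially small in the final coupling, with a bound independent of the length of the ring. The law is proved from the equation of motion, without hydrodynamic or entropic assumptions. For Gaussian initial states it yields the mass distribution predicted by Koch, Caux and Bastianello. For other mode statistics it yields a different closed formula.

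## I. Introduction

Integrability can sustain states of matter that thermalization would destroy. The attractive one-dimensional Bose gas collapses at equilibrium, yet a slow change of the interaction from repulsive to attractive turns it into a stable gas of bound states, as seen with cold atoms [3]. The classical counterparts are the soliton gases of the Non-Linear Schroedinger (NLS) equation, now studied in optical fibres [4]. On large scales both are described by Generalized Hydrodynamics (GHD) [5,6].

GHD evolves a given population of solitons, but does not say which population is born when the interaction changes sign. Koch, Caux and Bastianello [1] addressed this with a maximum entropy ansatz, proposed for the quantum gas [2] and carried to the NLS by a semiclassical limit. If $\rho(\lambda)$ is the mode density at the free point, they predict that solitons of mass $s$ and rapidity $\lambda$ have filling

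$$\vartheta_s(\lambda)=\frac{\omega^2}{4\sinh^2(\omega s/2)},\qquad \omega=\frac1{2\pi\rho(\lambda)} .\tag{1}$$

They tested this numerically. They left open a purely classical derivation, and whether other protocols can leave radiation behind.

The soliton density associated with (1) also occurs in the static problem with a white-noise field, solved by Kazakopoulos and Moustakas [7]. Slowly amplified NLS fields have been studied numerically [8]. We know of no derivation of the soliton content from the time-dependent equation. Averaging theory for integrable PDEs [9] does not supply one: it needs non-resonance and regular action-angle variables, and it does not say which solitons correspond to given actions.

Here we replace the statistical ansatz with a law for individual fields. If $I_k$ is the initial action of the $k$-th mode, the masses $s_1\ge s_2\ge\dots$ are given by

$$s_1+\dots+s_m=F_m\equiv\max_{k_{a+1}\ge k_a+2}\ \sum_{a=1}^m\,(I_{k_a}+I_{k_a+1}).\tag{2}$$

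The proof first shows that the final spectrum does not depend on the shape of the ramp. It then computes a topological invariant along one convenient ramp.

Several tools are borrowed. The convenient ramp is a known integrable deformation of the NLS [10]. Its weak coupling limit is a sequence of Landau-Zener crossings, which reflects the relation between the NLS and polygonal vortex filaments [11]. The recursion that evaluates (2) is the carrier rule of a box-ball system [12], whose link with the thermodynamic Bethe ansatz and whose exponential invariant measures are known [13,14].

Section II fixes the notation and states the result. Section III constructs the adiabatic limit, and Section IV counts the solitons. Section V treats random states in the thermodynamic limit and Section VI concludes. Two appendices contain estimates.

## II. The Non-Linear Schroedinger equation on a ring

### A. Spectrum and actions

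On a ring of length $L$ we consider

$$i\partial_t\phi=-\partial_x^2\phi-2g|\phi|^2\phi,\qquad g=\gamma(\epsilon t),\quad 0\le t\le 1/\epsilon .\tag{3}$$

Thus $g=-\varkappa$ in the notation of [1]. The profile $\gamma\in C^2[0,1]$ is strictly increasing, with $\gamma(0)\le0<\gamma(1)=g_f$. The density $n=L^{-1}\int|\phi|^2$ is conserved.

Bourgain's $L^2$ theory [15] applies unchanged to a time-dependent coefficient: solutions are global, depend continuously on the data, and keep their smoothness. We therefore compute with smooth solutions and extend the resulting estimates to $L^2$ by continuity.

The Lax matrices are

$$U=-iz\sigma_3+Q,\qquad V=-2iz^2\sigma_3+2zQ+i\sigma_3(\partial_xQ-Q^2),\qquad Q=\begin{pmatrix}0&\phi\\-g\bar\phi&0\end{pmatrix}.$$

They satisfy $\partial_tU-\partial_xV+[U,V]=\dot g\,\partial_gU$, where $\partial_g$ is taken at fixed $\phi$. Let $M(x,z)$ be the transfer matrix of $\partial_x\Psi=U\Psi$ from $x$ to $x+L$. Write its trace, the discriminant, as $\Delta(z)=\mu+1/\mu$, with $\mu=e^{-ip}$. Then

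$$\partial_tM=[V,M]+\dot g\,\partial_gM,\qquad \partial_t\Delta=\dot g\,\partial_g\Delta .\tag{4}$$

The *spectrum* is the set where $\Delta\in[-2,2]$, and the *branch points* are the zeros of $\Delta^2-4$. Let PW be the space of entire functions of exponential type at most $L$ that are real and square integrable on the real axis. Let $C_k$ be the circle of radius $\pi/4L$ about $z_k=-\pi k/L$. We use three standard facts, which follow from the Dyson series, Rouché's theorem and the symmetries of $U$ (see [16]).

- **(S1)** $\Delta-2\cos Lz\in\mathrm{PW}$ depends analytically on $\phi\in L^2$ and on $g$, and is $O(g)$ on bounded sets. The matrix $e^{-L|\mathrm{Im}z|}(M-e^{-iLz\sigma_3})$ vanishes as $|z|\to\infty$, and is continuous in $\phi$ for the supremum norm in $z$.
- **(S2)** On a compact set of fields and couplings there is $k_0$ such that each $C_k$ with $|k|>k_0$ encloses two branch points. The remaining $4k_0+2$ lie in a fixed disc. For small $|g|$ every $C_k$ encloses two, and there are no others.
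- **(S3)** For $g<0$ the branch points are the ends of disjoint real gaps. For $g>0$, $Q$ is conjugate to the anti-Hermitian matrix with upper entry $q=\sqrt g\,\phi$. Hence $|\Delta|\le2$ on the real axis, and simple branch points come in non-real conjugate pairs.

Call a closed contour $C$ *admissible* if it avoids the branch points and $\mu$ returns to itself along it. Set

$$\mathcal A(C)=\mathrm{Im}\oint_Cz\,dp=\mathrm{Re}\oint_Cz\,d\log\mu .$$

For small $|g|$ the *actions* are $I_k=-\mathcal A(C_k)/\pi g$, on the branch $p\simeq Lz$. For all $g<0$ they are defined by continuation, with a loop around the $k$-th gap. These are the usual action variables of the repulsive NLS.

Let $\phi=\sum\hat\phi_ke^{i\lambda_kx}$ with $\lambda_k=2\pi k/L$. To first order in $g$, $p=Lz+g\sum_kL|\hat\phi_k|^2/(2z+\lambda_k)$. So $I_k$ is analytic across $g=0$, where it equals $L|\hat\phi_k|^2$.

### B. The soliton production law

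On the line, a soliton with eigenvalue $z$ has mass $4\,\mathrm{Im}z/g$. On a ring, each eigenvalue broadens into a band. Fix any Bloch phase $\alpha$ and list, with multiplicity, the roots of $\Delta(z)=2\cos\alpha$ in the upper half-plane by decreasing height. The *soliton masses* are $\hat s_j=4\,\mathrm{Im}z^{(j)}/g$, with $\hat s_j=0$ if the list ends.

***The combinatorial masses—*** Let $I_k>0$ be summable. The maximum in (2) is attained because $I_k\to0$, and $F_m$ increases to $\sum I_k$. Put $s_j=F_j-F_{j-1}$, with $F_0=0$.

The sequence $F_m$ is concave. Indeed, superpose optimal choices of $m-1$ and $m+1$ pairs. One alternating chain has an excess pair from the second choice, and exchanging it gives two choices of $m$ pairs with the same total. Hence $s_j$ is non-increasing. For $s\notin\{s_j\}$, the quantity $F_m-ms$ has its only maximum at $m=N(s)\equiv\#\{j:s_j>s\}$.

We also use the following *spreading* observation. Any $m$ pairs of neighbours, overlapping or not, can be replaced by $m$ disjoint pairs that still cover the same modes. To do so, order them and push each to the right until it clears the previous one.

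**Theorem.** *Let $\phi(0)\in L^2$ have actions $I_k$ that are linearly independent over $\mathbb Q$.*

*(i) As $\epsilon\to0$, the final discriminant converges in* PW *norm to a limit $\Delta_{g_f}$. It depends only on $L$, $g_f$ and the $I_k$.*

*(ii) Let $s>0$ differ from all $s_j$. If the line $\mathrm{Im}z=g_fs/4$ misses the spectrum of $\Delta_{g_f}$, exactly $N(s)$ of its masses $\hat s_j$ exceed $s$.*

*(iii) For all $j$, $\alpha$ and $L$,*

$$|\hat s_j-s_j|\le5\,(\hat s_j+s_j)\exp\Big[-\frac{g_f(\hat s_j+s_j)^2}{16\,n}\Big]\le9\sqrt{n/g_f}\,.\tag{5}$$

The hypothesis holds almost surely for independent atomless mode amplitudes at $g=0$. It also holds almost surely in repulsive thermal states. These are absolutely continuous with respect to a Gaussian measure, and a non-trivial integer combination of the $I_k$ is a non-zero analytic function of $\phi$.

Some hypothesis is necessary. A plane wave remains a plane wave, with $\hat s_1\le4\sqrt{n/g_f}$, whereas (2) gives $s_1=nL$.

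## III. The adiabatic limit

### A. Conservation of the actions

***A virial identity—*** Let $C$ be admissible. On $C$, take right and left eigenvectors $\psi,\chi$ of $M(x,z)$ for the eigenvalue $\mu$, with $\chi\psi=1$, and put $P=\psi\chi$. Perturbation theory gives $\delta\log\mu=\int_0^L\mathrm{tr}(P\,\delta U)\,dx$.

Rescaling $Q\to cQ$ is conjugate to $g\to c^2g$, and $\partial_zV=4z\,\partial_zU+2Q$. Therefore

$$\int_0^L\mathrm{tr}(P\,\partial_zV)\,dx=4(z\partial_z+g\partial_g)\log\mu .$$

We integrate along $C$, by parts in the second term, and take the real part:

$$\mathrm{Re}\oint_C\int_0^L\mathrm{tr}(P\,\partial_zV)\,dx\,dz=4(1-g\partial_g)\mathcal A=-4g^2\,\partial_g\frac{\mathcal A}{g}.\tag{6}$$

The left side is a time derivative. Choose $\psi$ single-valued on $C$ and define

$$\mathcal B=\int_0^Ldx\ \mathrm{Re}\oint_C\chi\,d\psi=\int_0^Ldx\ \mathrm{Re}\oint_C\mathrm{tr}(P\,d\Pi),\qquad\Pi=\frac{PP^\dagger}{\mathrm{tr}PP^\dagger}.$$

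A change of normalization of $\psi$ adds only an imaginary constant to $\oint\chi\,d\psi$. The second form follows by taking $|\psi|=1$.

At constant $g$ we have $\psi\to T\psi$ and $\chi\to\chi T^{-1}$, where $\partial_tT=VT$. Since $\partial_t(T^{-1}\partial_zT)=T^{-1}(\partial_zV)T$, the derivative $\dot{\mathcal B}$ equals the left side of (6). During the ramp, (4) then gives the exact relation

$$\frac d{dt}\frac{\mathcal A}g=-\frac{\dot g}{4g^2}\big(\dot{\mathcal B}-\dot g\,\partial_g\mathcal B\big).\tag{7}$$

Suppose $|g|$ and the values of $|\Delta^2-4|$ on $C$ stay bounded below. Then $\mathcal B$ and $\partial_g\mathcal B$ are bounded in terms of the $L^2$ norm. Integrating (7) by parts shows that $\mathcal A(C)/g$ changes by $O(\epsilon)$ over times of order $1/\epsilon$. This holds for every solution, resonant or not.

***Adiabatic families—*** By Appendix A, solutions that start in a compact subset of $L^2$ stay in a compact subset, whatever the speed of the ramp. By (4) and (S1), their discriminants are uniformly Lipschitz functions of $g$. So every sequence $\epsilon\to0$ has a subsequence along which the discriminants converge uniformly in $g$. Each limit $\Delta_g$ is the discriminant of a field of density $n$ from that compact set.

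The limit has two properties:

- **(a)** for each admissible contour, $\mathcal A(C)/g$ is locally constant at $g\neq0$;
- **(b)** for small $g>0$, $\mathcal A(C_k)=-\pi gI_k$ for all $k$.

Property (a) follows from (7). It preserves the actions for $g<0$, because the gaps stay disjoint. While $|g|\le g_1$, each action changes by $O(g_1)$, by (4) and analyticity in $g$. Letting $g_1\to0$ proves (b). At $g=0$ we also read off $\sum_kI_k=nL$.

We call a continuous family $(\Delta_g)_{0\le g\le g_f}$ of such discriminants *adiabatic* if it satisfies (a) and (b). Part (i) of the theorem follows once we show that there is only one.

### B. Branch points do not collide

**Lemma 1.** *Along an adiabatic family, all branch points are simple for $g>0$.*

*Proof.* If $C_k$ encloses a double zero, then $dp$ is analytic inside it and $\mathcal A(C_k)=0$. So for small $g$ each $C_k$ encloses a simple pair $e_k,\bar e_k$, to which we give the label $k$. For $|k|>k_0$ this remains true at all $g$. Only finitely many zeros can therefore collide. Suppose the first collision occurs at $g_*$.

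Put $h_k=\pi gI_k/4$, and let $\Lambda$ be the set of finite integer combinations of the $h_k$. For small $g$, slit the plane along the segments $[\bar e_k,e_k]$ and consider $h=\mathrm{Im}\int z\,dp$, integrated from the real axis.

The form $z\,dp$ is real on that axis and changes sign across the slits. Its integral along a bank, from the axis to either tip of slit $k$, has imaginary part $\pm h_k$. Crossing slit $l$ replaces $h$ by $2h(e_l)-h$. Hence, along any path,

$$\mathrm{Im}\int_{\mathbb R}^{e_k}z\,dp\in h_k+2\Lambda,\qquad\mathrm{Im}\int_{e}^{e'}z\,dp\in h_k+h_l+2\Lambda,\tag{8}$$

where $e,e'$ have labels $k,l$. Each integral is a fixed fraction of $\mathcal A(C)$ for a loop around the path, completed by its mirror image in the first case. Dragging the paths with the zeros and using (a), we obtain (8) for all $g<g_*$. By rational independence the first set in (8) does not contain $0$, and neither does the second when $k\ne l$.

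Let $z_*$ be a multiple zero at $g_*$. If only $e_k$ and $\bar e_k$ meet there, a small circle about $z_*$ has constant $\mathcal A/g$, which is non-zero by (8). But it vanishes at $g_*$, a contradiction.

Otherwise two zeros $e,e'$ with labels $k\neq l$ tend to $z_*$. Let $p_*\in\pi\mathbb Z$ be the value of $p$ at the collision. In a small disc $D$ about $z_*$, the function $f_g=(p-p_*)^2$ is holomorphic and vanishes exactly at the branch points. Between two of them, $\int z\,dp=\pm\int\sqrt{f_g}\,dz$. Define

$$d(g)=\inf\int_e^{e'}\big|\mathrm{Im}\sqrt{f_g}\,dz\big|,$$

over paths in $D$. Clearly $d(g)\to0$ as $g\to g_*$.

For $g$ near $g_*$, the shortest path from $e$ to $e'$ in the flat metric $|\sqrt{f_g}\,dz|$ lies in a compact part of $D$. It is a chain of segments between zeros, and $\sqrt{f_g}\,dz$ has constant phase on each. This path realizes $d(g)$. Indeed, in a disc a non-critical horizontal trajectory is a cross-cut, and two points are joined by at most one geodesic [17]. A trajectory that crosses the shortest path thus separates $e$ from $e'$, so every other path crosses it too.

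Adding (8) over the segments gives $d(g)\in h_k+h_l+2\Lambda$. Hence $d(g)/g$ takes values in a fixed countable set that excludes $0$.

Finally, $d$ is continuous for $g<g_*$. The zeros are simple, so the shortest paths have locally bounded Euclidean length. Replacing $f_g$ by $f_{g'}$ changes the integrand by at most $|f_g-f_{g'}|^{1/2}|dz|$, and the endpoints move continuously. So $d(g)/g$ is a non-zero constant, which contradicts $d\to0$. ∎

### C. The actions determine the spectrum

**Lemma 2.** *There is at most one adiabatic family with given $I_k$.*

*Proof.* Let $\Delta^*$ be a member of such a family. If $g>0$, join its upper branch points $e_k$ to the real axis by disjoint arcs, vertical for $|k|>k_0$. For $|k|\le k_0$, redefine $C_k$ as a loop around the arc and its mirror image. All these contours are admissible throughout a small PW ball about $\Delta^*$. We claim that $\Delta\mapsto(\mathcal A(C_k))_k$ is injective in such a ball.

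Its derivative in the direction $\delta\in\mathrm{PW}$ is

$$(J\delta)_k=\mathrm{Im}\oint_{C_k}\frac{\delta(z)\,dz}{2\sin p}.$$

The Plancherel-Pólya inequality gives $\sum_k\sup_{C_k}|\delta|^2\le c\|\delta\|^2$. So $J:\mathrm{PW}\to\ell^2$ is bounded and depends continuously on $\Delta$ in operator norm. For large $|k|$,

$$(J\delta)_k=(-1)^k\frac\pi L\,\delta(z_k)+o(1)\sup_{C_k}|\delta| .$$

By the sampling theorem, $J$ is an isomorphism plus a compact operator. At $g=0$ the compact part is absent. If $J$ is injective at $\Delta^*$, it is bounded below, and the claim follows by integrating $J$ along segments in the ball.

Suppose then that $g>0$ and $J\delta=0$. In the upper half-plane slit along the arcs, let $v=\mathrm{Im}\int\delta\,dz/2\sin p$, integrated from the real axis. The condition $J\delta=0$ says that $v$ vanishes at every $e_k$ and on the whole real axis. Hence $v$ only changes sign across the slits, and $|v|$ is subharmonic in the upper half-plane.

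On the semicircles $|z|=(m+\frac12)\pi/L$ the integrand tends uniformly to zero, so $v=o(m)$ there. The Phragmén-Lindelöf principle gives $v=0$, and so $\delta=0$. This proves the claim.

Two adiabatic families agree at $g=0$. If they agree up to some $g$, then by (a), (b) and the claim they agree slightly beyond it. By continuity they agree everywhere. ∎

## IV. Counting the solitons

Since the adiabatic family is unique, we may compute it with any convenient sequence of solutions. We take the ramp $\dot g=4\epsilon g^2$. For each large $K$ we start it at a small coupling $g_K$, with rate $\epsilon_K$, from the trigonometric polynomial with $\hat\phi_k=\sqrt{I_k/L}$ for $|k|\le K$.

These data lie in a compact set, and on every interval $[g_1,g_f]$ the ramp has a fixed smooth profile. So Section III A applies: if $\epsilon_K,g_K\to0$, the discriminants converge to the adiabatic family.

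### A. A conserved winding number

Use the anti-Hermitian form of $Q$ and put $b=\epsilon g$. Along the chosen ramp the curvature of $(U,V)$ is $2bQ$. Now replace $z$ in both matrices by $Z=b(t)(\zeta+x)$, with $\zeta$ constant. Since $\partial_tZ=4bZ$, this adds

$$\partial_zU\,\partial_tZ-\partial_zV\,\partial_xZ=-2bQ$$

to the curvature, which then vanishes.

We therefore study, on the whole real line, the tilted system

$$\partial_x\Psi=U(x;z+bx)\Psi,\qquad z=b\zeta,\qquad\mathrm{Im}z=gs/4 .\tag{9}$$

Let $M_b(z)$ be its transfer matrix over $[0,L]$. The one over $[jL,(j+1)L]$ is $M_b(z+jbL)$. Up to the factor $e^{-ibL^2\sigma_3/2}$, $M_b$ is the ordinary transfer matrix of $qe^{ibx^2}$. By (S1) it approaches $\mathrm{diag}(\mu_0,1/\mu_0)$ as $\mathrm{Re}z\to\pm\infty$, where $\mu_0=e^{-i(Lz+bL^2/2)}$ and $|\mu_0|>1$.

Far from the origin, forward iteration thus contracts a cone about $\mathbf e_1$, and backward iteration contracts one about $\mathbf e_2$. So the solutions decaying at $x\to\mp\infty$ span lines $\ell_\mp(z)$ at $x=0$. These are continuous in all parameters, and $M_b(z)\ell_\mp(z)=\ell_\mp(z+bL)$.

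Call the height $s$ *gapped* if $\ell_-\ne\ell_+$ along the whole horizontal line. Then $\ell_-$ tends to $\mathbb C\mathbf e_1$ at both ends of the line, locally uniformly in the parameters. Choose a continuous non-zero $u(z)\in\ell_-(z)$ tending to $\mathbf e_1$ at both ends, and write

$$M_b(z)u(z)=\mu_b(z)\,u(z+bL).$$

The ratio $\mu_b/\mu_0$ tends to $1$ at both ends. Let $\mathcal W$ be its winding number. Replacing $u$ by $fu$ multiplies the ratio by $f(z)/f(z+bL)$, which does not wind. So $\mathcal W$ is well defined, and it is constant under deformations that keep the height gapped.

A gapped height stays gapped during the ramp. To see this, normalize the solution $\Psi$ decaying at $-\infty$ by its first component at a point far to the left. Its time derivative also decays exponentially, because $\partial_tU$ grows only linearly in $x$. By zero curvature, $\partial_t\Psi-V\Psi$ solves (9). It decays at $-\infty$, since $V$ grows polynomially, so it is a multiple of $\Psi$.

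The same argument applies at $+\infty$. At fixed $\zeta$, the lines $\ell_-$ and $\ell_+$ are therefore transported by the same invertible matrix. Hence $\mathcal W$ is conserved.

### B. The beginning of the ramp

Fix $s\notin\{s_j\}$ and put $\theta=\pi/2\epsilon L$. For small $g$, the system (9) meets the Fourier modes one at a time, and each encounter is a Landau-Zener crossing. Consider the polynomial

$$a(w)=\big[T_{-K}\,D\,T_{-K+1}\,D\cdots D\,T_K\big]_{11},\qquad D=\mathrm{diag}(1,w),$$

where $T_k\in SU(2)$ has diagonal entries of modulus $e^{-\theta I_k}$ and arbitrary phases. Appendix B proves the following.

*Suppose that, for all phases, $a$ has no zero on the circle $|w|=e^{-\theta s}$. Then for small enough $g$ the height $s$ is gapped, and $\mathcal W$ is the winding number of $a$ on that circle.*

Expand the product. Each term is labelled by the set $S=\{k_1<l_1<k_2<l_2<\cdots\}$ of crossings at which an off-diagonal entry is used. Its degree in $w$ is $m=\sum_i(l_i-k_i)$. As $\theta\to\infty$ its modulus on the circle is

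$$e^{-\theta\sum_{|k|\le K}I_k}\ \exp\Big[\theta\Big(\sum_{k\in S}I_k-ms\Big)\Big]\,(1+o(1)).$$

The set $S$ is covered by $m$ pairs of neighbours. By spreading, $\sum_SI_k\le F_m$. Because all $I_k>0$, equality requires $S$ itself to be an optimal union of $m$ disjoint pairs. That union is unique by rational independence.

For large $K$ the exponent therefore has a unique maximizer, and its degree is $N(s)$. Choose $\epsilon_K\to0$ so small that this term exceeds the sum of the moduli of all the others. Then choose $g_K\to0$ so small that Appendix B applies. We obtain $\mathcal W=N(s)$.

### C. The end of the ramp

Assume that the line $\mathrm{Im}z=g_fs/4$ misses the spectrum of $\Delta_{g_f}$. Along a subsequence the final fields converge in $L^2$, and $b=\epsilon_Kg_f\to0$. By (S1), $M_b$ converges uniformly on the line to the transfer matrix $M$ of the limit field.

On this line the eigenvalues of $M$ stay away from the unit circle. Its two eigenlines are uniformly transverse and uniformly continuous. As the step $bL$ tends to zero, arbitrarily narrow cones about the expanding eigenline become invariant. So $\ell_-$ converges uniformly to that eigenline, and $u$ can be chosen so that $\mu_b/\mu_0\to\mu e^{iLz}$ uniformly, with $|\mu|>1$. For large $K$, $\mathcal W$ is thus the winding number of $\mu e^{iLz}$.

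Now write

$$\frac{\Delta-2\cos\alpha}{2\cos Lz-2\cos\alpha}=\mu e^{iLz}\prod_\pm\frac{1-e^{\pm i\alpha}/\mu}{1-e^{\pm i\alpha}e^{iLz}}.$$

The four factors in the product have positive real part, and each ratio tends to $1$ at both ends. So the product does not wind. The left side is holomorphic above the line and tends to $1$ at infinity. By the argument principle, $\mathcal W$ counts the roots of $\Delta=2\cos\alpha$ above the line. Since $\mathcal W=N(s)$, part (ii) follows.

### D. From counts to masses

Suppose $\hat s_j\ne s_j$, and let $y_1<y_2$ be the two numbers $g_f\hat s_j/4$ and $g_fs_j/4$. At any intermediate height the two counts in (ii) differ. So the spectrum reaches every height in $(y_1,y_2)$, apart from a countable set. We show that this requires a large density.

For any field with $g>0$, put $\mathcal U(z)=L\,\mathrm{Im}z-\log|\mu|$, with $|\mu|\ge1$. This function is continuous and superharmonic in the upper half-plane, and it equals $L\,\mathrm{Im}z$ on the spectrum. Since $Q$ is anti-Hermitian, it is non-negative and vanishes on the real axis. By (A1), $\mathcal U(i\kappa)\sim gnL/2\kappa$ as $\kappa\to\infty$.

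The Riesz representation, familiar in the theory of soliton gases [18], then gives

$$\mathcal U(z)=\int\log\Big|\frac{z-\bar z'}{z-z'}\Big|\,d\nu(z'),\qquad\int\mathrm{Im}z'\,d\nu(z')=\frac{gnL}4,\tag{10}$$

with a positive atomless measure $\nu$ on the spectrum.

We compare with the wave $q=A\,\mathrm{dn}(Ax,k)$, where $A=y_1+y_2$ and $k'=\sqrt{1-k^2}=(y_2-y_1)/A$. Its spectrum in the upper half-plane is $i[y_1,y_2]$ [19]. Its mean $|q|^2$ is $A^2\mathbf E/\mathbf K$, in terms of complete elliptic integrals. Let $\nu_0$ be its measure per unit length, regarded as a measure on $[y_1,y_2]$.

Put $G(y,y')=\log\frac{y+y'}{|y-y'|}$. The kernel in (10) is at most $G(\mathrm{Im}z,\mathrm{Im}z')$, with equality on the imaginary axis. So for our field, $Ly\le\int G(y,\mathrm{Im}z')\,d\nu(z')$ at each height $y$ reached by the spectrum. For the dn wave, $\int G(y,y')\,d\nu_0(y)\le y'$ for every $y'>0$. Therefore

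$$\frac{LA^2\mathbf E}{4\mathbf K}=L\int y\,d\nu_0\le\iint G\,d\nu\,d\nu_0\le\int\mathrm{Im}z'\,d\nu=\frac{g_fnL}4 .$$

The inequalities $\mathbf E\ge1$ and $\mathbf K\le\pi/2-\log k'$ [20] give $k'\le e^{\pi/2}e^{-A^2/g_fn}$. As $e^{\pi/2}<5$, this is the first bound in (5). Maximizing over $\hat s_j+s_j$ gives the second. The theorem is proved. ∎

## V. The thermodynamic limit

Let $\rho(\lambda)>0$ be continuous and $O(\lambda^{-2})$ at infinity. Start at $g=0$ with $I_k=2\pi\rho(\lambda_k)\,\xi_k$, where the $\xi_k$ are independent and identically distributed, positive, atomless, and of mean one. Write $\bar F(x)=\mathrm{Prob}[2\pi\rho(\lambda)\xi>x]$.

**Corollary.** *As $L\to\infty$, in probability,*

$$\frac1L\sum_j\min(s_j,s)\to\int\frac{d\lambda}{2\pi}\,\mathcal E_\lambda(s),\qquad\mathcal E_\lambda(s)=\int_0^s\frac{\bar F(x)\,[1-\bar F(s-x)]}{1-\bar F(x)\bar F(s-x)}\,dx,\tag{11}$$

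*where $0/0$ is read as $1/2$.*

*Proof.* We have $\sum_j\min(s_j,s)=\sum_kI_k-\max_m(F_m-ms)$. This is the least cost of covering all modes, if mode $k$ alone costs $I_k$ and a pair of neighbours costs $s$. By spreading, pairs may be allowed to overlap.

First take $\rho$ constant, and let $c_m$ be the least cost of covering modes $1,\dots,m$. Then $c_m=\min(c_{m-1}+I_m,\ c_{m-2}+s)$, with $c_0=c_{-1}=0$. The increments obey the carrier rule

$$w_m=\min(I_m,\ s-w_{m-1}).$$

So $G_m(x)=\mathrm{Prob}[w_m>x]$ satisfies $G_m(x)=\bar F(x)[1-G_{m-1}(s-x)]$ for almost every $x\in(0,s)$.

Applied twice, this recursion has multiplier $\bar F(x)\bar F(s-x)$. Where the multiplier is less than one, $G_m$ converges to the integrand of (11). The remaining set is symmetric under $x\to s-x$, and on it $G_m(x)+G_{m-1}(s-x)=1$. Hence $\langle c_m\rangle/m\to\mathcal E_\lambda(s)$.

For general $\rho$, cut the modes with $|\lambda_k|\le R$ into blocks of $B$ modes. Each cut changes the cost by at most $s$, and the discarded modes contribute $O(L/R)$ on average. The block costs are independent, bounded, and 1-Lipschitz in the $\ell^1$ norm of the actions. Apply the law of large numbers as $L\to\infty$, then let $B\to\infty$ and $R\to\infty$. ∎

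The mass distribution is therefore $\int d\lambda\,\rho_s(\lambda)$, with $\rho_s(\lambda)=-\partial_s^2\mathcal E_\lambda(s)/2\pi$. The bound (5) does not involve $L$. So it transfers this distribution to the spectral masses $\hat s_j$, up to a displacement of each mass by at most $9\sqrt{n/g_f}$.

***Gaussian states—*** In a free generalized Gibbs ensemble the actions are exponential, $\bar F(x)=e^{-\omega x}$, with $\omega$ as in (1). Then

$$\mathcal E_\lambda(s)=\frac1\omega-\frac s{e^{\omega s}-1},\qquad\rho_s(\lambda)=\frac\omega{4\pi}\,\frac{y\coth y-1}{\sinh^2y},\qquad y=\frac{\omega s}2 .$$

The total root density of [1] at $\varkappa=0^-$ is

$$\rho^t_s=\frac s{2\pi}-2\int_0^\infty\min(s,s')\rho_{s'}\,ds'=\frac{s-2\mathcal E_\lambda(s)}{2\pi}=\frac{y\coth y-1}{\pi\omega}.$$

The ratio $\rho_s/\rho^t_s$ is exactly (1). The homogeneous GHD equation conserves $\int d\lambda\,\rho_s$. We have thus obtained the mass distribution predicted in [1], with no entropy and no Planck constant.

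***Fixed amplitudes—*** Let the law of $\xi$ concentrate at $1$, as for random-phase fields with a prescribed spectrum. Then $\mathcal E_\lambda(s)\to\min(2\pi\rho,s/2)$. The modes near $\lambda$ now give one soliton per two modes, all of mass $4\pi\rho(\lambda)$. Two ensembles with the same $\rho(\lambda)$ can therefore produce different soliton gases.

## VI. Conclusions and discussion

We have shown that slow soliton production in the NLS is deterministic for generic fields. The law (2) holds for finite rings, square-integrable data and any smooth monotonic ramp, with the error bound (5). The mass distribution of the maximum entropy ansatz is its Gaussian case.

Moreover $\sum_js_j=nL$, and $\hat s_j\to s_j$ as $g_f\to\infty$. In this limit the solitons carry all the mass, so no slow monotonic ramp leaves mass in radiation.

The result has three limitations.

- We take $\epsilon\to0$ before $L\to\infty$, whereas GHD assumes the opposite order. We have no estimate, uniform in $L$, of how slow the ramp must be. The two orders give the same mass distribution for Gaussian states, but the fixed-amplitude example concerns only ours.
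- At finite $g_f$, Eq. (5) says little about masses below $\sqrt{n/g_f}$.
- We determine the masses of the solitons, not their rapidities. The variable $\lambda$ in (11) labels the initial modes.

The box-ball structure suggests that the rapidities are encoded in the riggings of the same soliton decomposition. We have not proved this.

## Appendix A: Compactness along the ramp

We adapt the conservation law method of [21]. At $z=i\kappa$, the ratio $r=\Psi_2/\Psi_1$ of the growing Floquet solution is periodic and satisfies

$$r=-(\partial_x+2\kappa)^{-1}(g\bar\phi+\phi r^2),\qquad\log\mu=L\kappa+\int\phi\,r\,dx .$$

For $\kappa L\ge1$, the operator $(\partial_x+2\kappa)^{-1}$ has norm at most $1/2\kappa$ on $L^2$, and $O(\kappa^{-1/2})$ from $L^2$ to $L^\infty$. Let $\|\phi\|_2$ and the complex number $g$ be bounded. For large $\kappa$, contraction gives $\|r\|_\infty=O(|g|\kappa^{-1/2})$, and so

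$$\log\mu(i\kappa)=L\kappa-g\sum_k\frac{L|\hat\phi_k|^2}{2\kappa-i\lambda_k}+O(g^2/\kappa^2).\tag{A1}$$

The remainder is analytic in $g$. For real $g$, define

$$\beta_\kappa\equiv nL-\frac{2\kappa}g\big(L\kappa-\log|\mu(i\kappa)|\big)=\sum_k\frac{\lambda_k^2\,L|\hat\phi_k|^2}{4\kappa^2+\lambda_k^2}+O(1/\kappa).$$

Cauchy's estimate gives $\partial_g\beta_\kappa=O(1/\kappa)$. By (4), $\beta_\kappa$ changes by $O(1/\kappa)$ over the whole ramp.

The mass in the modes $|\lambda_k|>2\kappa$ is therefore at most $2\beta_\kappa|_{t=0}+O(1/\kappa)$. This tends to zero uniformly on compact sets of initial data, which is the required compactness in $L^2$.

## Appendix B: The Landau-Zener limit

Fix $K$, $\epsilon$ and $s$, and let $b\to0$. It suffices to let $\zeta$ run over one period $L$ of the line $\mathrm{Im}\zeta=s/4\epsilon$. Then $w=e^{2\pi i\zeta/L}$ goes once around the circle $|w|=e^{-\theta s}$.

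Put $X=bx$ and $\Psi=e^{-iX^2\sigma_3/2b}\Phi$. Equation (9) becomes $\partial_X\Phi=(-i\zeta\sigma_3+R)\Phi$, where $R$ is off-diagonal and anti-Hermitian, with

$$R_{12}=b^{-1/2}\sum_{|k|\le K}c_k\,e^{i(X-z_k)^2/b},\qquad|c_k|^2=\frac{I_k}{\epsilon L}.$$

***Between crossings—*** Stay at distance at least $\delta$ from all $z_k$. Let $Y$ be the off-diagonal anti-Hermitian matrix with

$$Y_{12}=\sqrt b\,\sum_k\frac{c_k\,e^{i(X-z_k)^2/b}}{2i(X-z_k)} .$$

With $\langle X\rangle=1+|X|$, we have $Y=O(\sqrt b/\langle X\rangle)$ and $\partial_XY=R+O(\sqrt b/\langle X\rangle^2)$. The substitution $\Phi=e^Y\tilde\Phi$ turns the generator into

$$-i\zeta\sigma_3+\tfrac12[R,Y]+W .\tag{B1}$$

The commutator is diagonal, anti-Hermitian and independent of $\zeta$. The off-diagonal entries of $W$ are $O(\sqrt b/\langle X\rangle)$, and its diagonal entries are $O(\sqrt b/\langle X\rangle^2)$. On bounded intervals the propagator is therefore the free one, up to $\zeta$-independent diagonal phases and an error $O(\sqrt b)$.

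***At a crossing—*** For $|X-z_k|\le\delta$, make the same substitution with the $k$-th term left out of $Y$. The generator becomes the $k$-th term of $R$, plus a remainder bounded independently of $b$ and $\delta$.

The $k$-th term alone generates a unitary propagator, so the remainder changes it by $O(\delta)$. In the variable $(X-z_k)/\sqrt b$ this is the Landau-Zener problem [22], on an interval that grows to the whole line. Its propagator lies in $SU(2)$ and does not depend on $\zeta$. The modulus of its diagonal entries tends to $e^{-\pi|c_k|^2/2}=e^{-\theta I_k}$.

The crossings are spaced by $\pi/L$. Hence, on an interval $[-X_0,X_0]$ containing them all, the $(1,1)$ entry of the propagator is $e^{-2i\zeta X_0}[a(w)+O(\delta)+o(1)]$, for some choice of phases in the $T_k$. By hypothesis $|a|$ is bounded below uniformly in these phases. We fix $\delta$ small compared with that bound.

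***The tails—*** For the solution decaying at $-\infty$, consider $r=\tilde\Phi_2/\tilde\Phi_1$. By (B1) it obeys a Riccati equation with damping rate $2\,\mathrm{Im}\zeta+o(1)$ and source $O(\sqrt b/\langle X\rangle)$. So $r=O(\sqrt b/\langle X\rangle)$ for $X\le-X_0$.

At $X_0$ the ratio is bounded, because $|a|$ is bounded below. Beyond $X_0$ it is $O(e^{-c(X-X_0)}+\sqrt b/\langle X\rangle)$, with $c>0$. On both tails, then, $W_{11}+W_{12}r$ has integral $O(\sqrt b)$. The solution grows at $+\infty$, so the height is gapped. Moreover, uniformly for large integers $m$,

$$e^{2imLz}\,\frac{\Psi_1(mL)}{\Psi_1(-mL)}=\text{phase}\times\big[a(w)+O(\delta)+o(1)\big],\tag{B2}$$

with a phase independent of $\zeta$.

By the definition of $\mu_b$, the left side of (B2) equals

$$\prod_{j=-m}^{m-1}\frac{\mu_b}{\mu_0}(z+jbL),$$

up to a constant phase and a factor that tends to $1$ as $m\to\infty$. When $\zeta$ runs over one period, the points $z+jbL$ sweep a segment that exhausts the line as $m\to\infty$. The change of argument of (B2) therefore tends to $2\pi\mathcal W$. Both winding numbers are integers, so $\mathcal W$ equals that of $a$.
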